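\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sp}{{\mathbb S}^3}
\newcommand{\Sh}{\widehat{\mathbb S}}
\newcommand{\area}{{\rm area}}
\newcommand{\mass}{{\bf M}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\def\kasten{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
{\Large {\bf Embedded Willmore surfaces\\
\vspace*{3mm}bounded by a line}}
\vspace*{5mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Minimal surfaces in $\Sp$ spanning a great circle project to Willmore surfaces with free boundary on a line. We construct an embedded example which is a Klein bottle with a disk removed, and infinitely many embedded examples with Euler number zero. This disproves two conjectures of Bernstein and Ketover. We also show that the Euler number of an embedded minimal example of genus $g\ge 2$ is at most $g$ in absolute value, which proves a third conjecture for these genera. Finally we extend their min-max lower bound for the Willmore energy from M\"obius bands to surfaces of any genus with nonzero Euler number.
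\end{abstract}

\section{Introduction}

Consider the Willmore functional of a surface $\Sigma\subset\R^3$ with boundary,
$$
{\cal W}(\Sigma)=\frac14\int_\Sigma H^2\,d\mu .
$$
If $\partial\Sigma$ has to lie on a line and the tangent plane is free, then critical points satisfy the Navier condition $H=0$ on the boundary. If $\Sigma$ has to meet a plane orthogonally, then the conormal derivative of $H$ vanishes. Kuwert and Lamm \cite{KL19} proved that in both cases weak solutions extend by reflection to smooth Willmore surfaces, and they gave examples derived from Bryant's Willmore spheres. This paper is about the global side of the first problem: what can the topology of an embedded solution be?

The basic solutions come from minimal surfaces in the sphere. Let
$$
\Sp=\{(z,w)\in\C^2:|z|^2+|w|^2=1\},\qquad C=\Sp\cap\{z=0\}.
$$
By a {\em filling} we mean a compact, connected, smoothly embedded surface $\Sigma\subset\Sp$ with $\partial\Sigma=C$. Its Willmore energy is
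$$
{\cal W}_{\Sp}(\Sigma)=\int_\Sigma\Big(1+\frac14H^2\Big)\,d\mu .
$$
Stereographic projection from a point of $C$ turns $\Sigma$ into a properly embedded surface in $\R^3$ which is bounded by a line and has ${\cal W}={\cal W}_{\Sp}(\Sigma)-2\pi$. If $\Sigma$ is minimal, the image is a Willmore surface. It is smooth across the line after Schwarz reflection, so it satisfies the Navier condition.

By a theorem of Hardt and Simon \cite{HS79}, an orientable minimal filling is a hemisphere. A nonorientable filling has two invariants. One is its genus $g\geq 1$, given by $\chi(\Sigma)=1-g$. The other is its {\em Euler number} $e$: the interior conormal along $C$ has the form $(e^{i\theta},0)$, and $e$ is the degree of $e^{i\theta}:C\to{\mathbb S}^1$. By the theorems of Whitney and Massey \cite{Mas69},
\begin{equation}\label{eqwhitney}
e\equiv 2g \mod 4\qquad\mbox{and}\qquad |e|\le 2g .
\end{equation}
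Lawson's M\"obius band \cite{Law70} is a minimal filling with $g=1$ and $e=\pm2$. Answering a question of Hardt and Rosenberg \cite{HR90}, Bernstein and Ketover \cite{BK26a} constructed minimal fillings of every genus which is not of the form $2^n+1$. In Section 7 of their paper they conjecture the following.
\begin{itemize}
\item[(a)] No minimal filling is a punctured Klein bottle, that is, has genus two.
\item[(b)] No nonorientable minimal filling has Euler number zero.
\item[(c)] Lawson's band is the only nonorientable minimal filling with $|e|=2g$.
\end{itemize}
In \cite{BK26c} they exclude punctured Klein bottles of Morse index two. We show that (a) and (b) are false.

\begin{theorem}\label{thm1}
There is an embedded minimal surface $\Sigma\subset\Sp$ with $\partial \Sigma=C$ which is diffeomorphic to a Klein bottle with a disk removed. It has Euler number zero and $4\pi<\area(\Sigma)<6\pi$, and it is invariant under $(z,w)\mapsto(z,\bar w)$ and $(z,w)\mapsto(\bar z,-\bar w)$.
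\end{theorem}

\begin{theorem}\label{thm2}
For every integer $m\ge1$ there is a nonorientable minimal filling $\Sigma_m$ with Euler number zero, $4\pi<\area(\Sigma_m)<6\pi$ and genus at least $m-1$. It is invariant under $(z,w)\mapsto(z,\bar w)$ and $(z,w)\mapsto(\bar z,e^{i\pi/m}\bar w)$. In particular infinitely many $\Sigma_m$ are pairwise noncongruent.
\end{theorem}

Projecting from the point $(0,1)$ we obtain embedded Willmore surfaces in $\R^3$ with $2\pi<{\cal W}<4\pi$. They are bounded by a line and symmetric about a plane perpendicular to it. The part on one side of that plane therefore satisfies both free boundary conditions of \cite{KL19}.

In the other direction, minimality cuts the range allowed by (\ref{eqwhitney}) in half.

\begin{theorem}\label{thm3}
A minimal filling of genus $g\ge2$ has $|e|\le g$.
\end{theorem}

This proves (c) for all $g\ge2$. With (\ref{eqwhitney}) it also shows that $e=0$ is the only possible Euler number in genus two. Our last result concerns fillings which need not be minimal.

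\begin{theorem}\label{thm4}
Let $\Sigma$ be a filling with $e\neq0$, for instance one of odd genus, and assume ${\cal W}_{\Sp}(\Sigma)<6\pi$. Then there is a nonorientable minimal filling $\Sigma'$ with $\area(\Sigma')\le{\cal W}_{\Sp}(\Sigma)$.
\end{theorem}

For M\"obius bands this is due to Bernstein and Ketover \cite{BK26b}, who can then take $\Sigma'$ to be a M\"obius band as well. They conjecture that Lawson's band, whose area is about $4.84\pi$, has least area among the nonorientable minimal fillings. By Theorem \ref{thm4} this would imply that it minimizes the Willmore energy among all fillings with $e\ne0$. We do not settle that conjecture. The genera $2^n+1$ with $n\ge1$ also remain open.

The existence proofs use min-max. The circle $C$ does not lie on a convex barrier, so the usual boundary regularity theory is not available. Instead we show in Section \ref{secreg} that below the area $6\pi$ of three hemispheres, stationarity and a parity condition already imply smoothness up to $C$. For branched minimal immersions this threshold appears in \cite{BK26b}. The parity condition is supplied by the Allen--Cahn equation for odd functions on the double cover branched along $C$. That way of prescribing a boundary goes back to \cite{FS90}, see also \cite{GL24}. In Section \ref{secsweep} we construct a symmetric path with area below $6\pi$ which starts and ends at a hemisphere and exchanges its two sides. It is modelled on the sweepout of the ball by three disks in \cite{CFS22}. The genus in Theorem \ref{thm1} is controlled by the equivariant Simon--Smith theory, and here the Allen--Cahn bound is needed once more to exclude a double hemisphere. Theorem \ref{thm3} follows from a version of the two-piece property of Ros \cite{Ros95}. For Theorem \ref{thm4} we use the conformal family of \cite{BK26b}, which is inspired by \cite{MN14}.

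\section{Regularity below $6\pi$}\label{secreg}

We write
$$
(z,w)=(\sin\varrho\,e^{i\theta},\cos\varrho\,e^{i\varphi}),\qquad 0\le\varrho\le\frac\pi2,\qquad r=|z|=\sin\varrho .
$$
The closure of a level set of $\theta$ is a hemisphere $H_\theta$ bounded by $C$. The half-turn about $C$ is $R(z,w)=(-z,w)$.

Let $\Sh$ be a second copy of the sphere, with coordinates $(\varrho,\alpha,\varphi)$, which covers $\Sp$ by $\theta=2\alpha$. The branch circle in $\Sh$ is again called $C$, and the deck transformation is $\iota:\alpha\mapsto\alpha+\pi$. The lifted metric $\hat g$ has a cone singularity along $C$. We approximate it by the smooth metrics
$$
g_\eta=d\varrho^2+a_\eta(\varrho)^2\sin^2\varrho\,d\alpha^2+\cos^2\varrho\,d\varphi^2,\qquad 0<\eta<\frac\pi8,
$$
where $a_\eta$ is nondecreasing, $a_\eta=1$ near $0$ and $a_\eta=2$ for $\varrho\ge\eta$. Thus $g_\eta$ lies between the round metric and $\hat g$, and it equals $\hat g$ on $\{\varrho\ge\eta\}$.

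A function $f\in BV(\Sh,\{\pm1\})$ is {\em odd} if $f\circ\iota=-f$. We denote its jump set by $S_f$. For example, the lift of a filling separates $\Sh$ into two sides which are exchanged by $\iota$, and so it is the jump set of an odd function. For $H_0$ this function is $f_0={\rm sign}(\sin\alpha)$.

An integral $2$-varifold in $\Sh$ is called {\em odd} if it is $\iota$-invariant and there is an odd $f$ such that, up to an ${\cal H}^2$-null set, the density is odd exactly on $S_f$. We use the following theorem of White \cite{Whi09}. Suppose that integral varifolds $V_j\to V$ have locally bounded first variations and that the associated mod $2$ flat chains are cycles. Then these chains converge to the chain associated to $V$. Together with compactness in $BV$, this shows that oddness passes to such limits away from $C$, in particular to tangent cones. We write $\mass(V)$ for the mass and $\Theta(V,q)$ for the density.

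We first recall the monotonicity formula, compare \cite{LY82} and \cite{EWW02}. For $q\in\Sp$ let $c(x)=\langle x,q\rangle$ and $X=\nabla c/(1-c)$. The divergence of $X$ along a tangent plane with unit normal $\nu$ is $1-\langle\nu,q\rangle^2/(1-c)^2$. Hence a stationary varifold $K$ in $\Sp$ satisfies
\begin{equation}\label{eqmono}
\mass(K)=4\pi\,\Theta(K,q)+\int\frac{\langle\nu,q\rangle^2}{(1-c)^2}\,dK .
\end{equation}
Now let $V$ be stationary in $\Sp\setminus C$, and assume that near $C$ it is a smooth surface with boundary $C$ and interior conormal $n$. For $q\notin C$ there is an additional boundary term. Since $|\langle q,n\rangle|\le r(q)$, we get
\begin{equation}\label{eqmonobdry}
4\pi\,\Theta(V,q)\le\mass(V)+\int_0^{2\pi}\frac{r(q)\,d\varphi}{1-\sqrt{1-r(q)^2}\cos\varphi}=\mass(V)+2\pi .
\end{equation}

\begin{lemma}\label{lemma4pi}
A minimal filling $\Sigma$ is either a hemisphere, or it is nonorientable and has area greater than $4\pi$.
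\end{lemma}

{\em Proof. }If $\Sigma$ is not a hemisphere, then it is nonorientable by \cite{HS79}. The closed minimal surface $K=\Sigma\cup R\Sigma$ is then nonorientable, so it has a multiple point $q$. By (\ref{eqmono}) we have $\area(K)\ge8\pi$. Equality would give $\langle\nu,q\rangle\equiv0$. Differentiating, the second fundamental form would have a kernel almost everywhere, and so it would vanish by minimality.\kasten

\begin{proposition}\label{propreg}
Let $V$ be an integral $2$-varifold in $\Sp$ which has no mass on $C$, is stationary in $\Sp\setminus C$, and has an odd lift. If $\mass(V)<6\pi$, then $V$ is a minimal filling with multiplicity one.
\end{proposition}

{\em Proof. }We begin with a remark on cones. The link of a stationary integral $2$-cone in $\R^3$ is a finite net of great circle arcs with integer multiplicities \cite{AA76}. If the net has length $L$, then by monotonicity each vertex has degree at most $L/\pi$, counting multiplicities. At a vertex of degree $2$ or $4$ the unit tangents add up to zero, so they come in opposite pairs. Therefore a net with even degrees and $L<6\pi$ is a sum of at most two great circles. If $L<4\pi$ there is only one.

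Allard's reflection principle \cite[3.2]{All75}, applied to the cone over $V$ in $\R^4$, shows that $K=V+R_\#V$ is stationary in $\Sp$. By (\ref{eqmono}) its density is less than $3$ everywhere.

Let $q\in C$. An odd function is not constant near a point of $C$, so $q$ lies in the support of $V$. Let $N$ be the link of a tangent cone to $V$ at $q$. We call the two points of ${\mathbb S}^2$ which are tangent to $C$ the poles. Then $N+R_\#N$ is a stationary net of length less than $6\pi$. By oddness, $N$ has even degrees away from the poles and odd degrees at the poles. Thus $N+R_\#N$ has even degrees, and it is a sum of at most two great circles. Its degree at a pole is twice an odd number, so exactly one of these circles passes through the poles.

A second circle would be $R$-invariant, hence it would be the equator, with multiplicity one. But away from the poles $N$ is itself stationary with degrees $2$ or $4$. So $N$ contains either the whole equator or no arc of it, and the multiplicity of the equator in $N+R_\#N$ is even. We conclude that there is no second circle, that is $\Theta(K,q)=1$.

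By Allard's theorem \cite{All72}, $K$ is a smooth embedded surface near $q$. It contains $C$, and $R$ exchanges its two halves. The constancy theorem shows that $V$ is one of these halves, with multiplicity one.

Now (\ref{eqmonobdry}) applies and gives $\Theta(V,q)<2$ for all $q\notin C$. The links of the tangent cones at such points have even degrees and length less than $4\pi$. They are single great circles, and $V$ is smooth and embedded by Allard's theorem. Finally, by (\ref{eqmono}) the component containing $C$ has area at least $2\pi$, while a closed component would have area at least $4\pi$. Hence $V$ is connected.\kasten

\begin{lemma}\label{lemmalimit}
Let $\eta_j\to0$, and let $V_j$ be odd varifolds in $(\Sh,g_{\eta_j})$ whose generalized mean curvatures tend to zero uniformly. Assume that $\mass(V_j)\to2A<12\pi$. Then a subsequence converges in $\Sh\setminus C$ to the lift of a minimal filling with multiplicity one and area $A$.
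\end{lemma}

{\em Proof. }By Allard's compactness theorem and \cite{Whi09}, a subsequence converges in $\Sh\setminus C$ to a stationary odd varifold. This descends to $\Sp\setminus C$. In view of Proposition \ref{propreg} we only have to show that no mass is lost at $C$.

For $0<s<\pi/8$ let $X=\gamma(\varrho)\partial_\varrho$, where $\gamma=\min(\varrho/s,1)$ on $[0,\pi/8]$, and $\gamma$ is a fixed cutoff function for $\varrho\ge\pi/8$ which vanishes beyond $\pi/4$. Put $h=a_\eta\sin\varrho$. In the orthonormal frame of coordinate directions $\nabla X$ is diagonal, with entries
$$
\gamma',\qquad \gamma\,\frac{h'}{h}\ge\gamma\cot\varrho,\qquad -\gamma\tan\varrho .
$$
Hence the divergence of $X$ along any $2$-plane is at least $-C_0$ everywhere, and at least $\frac1{2s}-C_0$ on $\{\varrho<s\}$. Here $C_0$ does not depend on $s$ and $\eta$. Testing the first variation with smooth approximations of $X$ gives $\|V_j\|(\{\varrho<s\})\le C_1s$ with $C_1$ independent of $j$ and $s$.\kasten

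\section{Min-max on the branched cover}\label{secminmax}

For $u\in L^1(\Sh)$ we define, using the round volume form,
$$
\Lambda(u)=\int_{\Sh}u\,e^{i\alpha}\in\C .
$$
The odd functions of the hemisphere $H_\theta$ are $\pm\,{\rm sign}\sin(\alpha-\theta/2)$. On them $\Lambda$ is a nonzero real multiple of $ie^{i\theta/2}$.

\begin{lemma}\label{lemmagap}
There are $\kappa,\eta_0>0$ such that for $\eta<\eta_0$ every odd function $f$ with $\Lambda(f)=0$ satisfies $\area_{g_\eta}(S_f)\ge4\pi+3\kappa$.
\end{lemma}

{\em Proof. }Otherwise compactness in $BV$ yields an odd $f$ with $\Lambda(f)=0$ and $\area_{\hat g}(S_f\setminus C)\le4\pi$. The projection $(\varrho,\alpha,\varphi)\mapsto(\varrho,\varphi)$ is a Riemannian submersion onto a hemisphere of area $2\pi$, and $f$ has at least two jumps on almost every fiber. Thus $\area_{\hat g}(S_f\setminus C)\ge4\pi$. Equality means that $f$ depends only on $\alpha$ and has exactly two jumps. Then $f$ belongs to a hemisphere and $\Lambda(f)\ne0$, a contradiction.\kasten

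For a given $m\ge1$ the symmetries of Theorem \ref{thm2} lift to the isometries
$$
\mu:(\alpha,\varphi)\mapsto(\alpha,-\varphi),\qquad \tau:(\alpha,\varphi)\mapsto\Big(-\alpha,\frac\pi m-\varphi\Big)
$$
of $g_\eta$. We say that a function $u$ is {\em symmetric} if $u\circ\mu=u$ and $u\circ\tau=-u$. For example $f_0$ is symmetric. On symmetric functions $\Lambda$ is purely imaginary.

Let $k\in\{1,2\}$ and let $B^k$ be a closed ball in $\R^k$. A {\em $k$-family} is an $L^1$-continuous family of odd functions $f_v$, $v\in B^k$, with the following properties. The jump sets $S_v$ are parametrized by smooth immersions of a fixed compact surface, which may be disconnected and may have boundary. These immersions are injective in the interior and depend smoothly on $v$. For $k=1$ we also require that all $f_v$ are symmetric.

We call the family {\em essential} for $g_\eta$ if $\area_{g_\eta}(S_v)\le4\pi+\kappa/2$ for $v\in\partial B^k$, and if $v\mapsto\Lambda(f_v)$ has nonzero degree about the origin on $\partial B^k$. For $k=1$ this means that ${\rm Im}\,\Lambda$ has opposite signs at the two endpoints.

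\begin{proposition}\label{propminmax}
Let $\eta<\eta_0$, and let $f_v$ be a $k$-family which is essential for $g_\eta$. Then there is a stationary odd varifold $V$ in $(\Sh,g_\eta)$ with
$$
4\pi+2\kappa\le\mass(V)\le\max_v\,\area_{g_\eta}(S_v).
$$
For $k=1$ it is invariant under $\mu$ and $\tau$.
\end{proposition}

{\em Proof. }Let ${\cal X}$ be the Hilbert space of all $u\in W^{1,2}(\Sh)$ with $u\circ\iota=-u$, restricted to the symmetric ones if $k=1$. Consider the Allen--Cahn energy
$$
E_\varepsilon(u)=\frac1{c_0}\int_{\Sh}\Big(\frac\varepsilon2|\nabla u|^2+\frac{(1-u^2)^2}{4\varepsilon}\Big)\,d{\rm vol}_{g_\eta},\qquad c_0=\frac{2\sqrt2}{3}.
$$
It is of class $C^1$ and coercive, and it satisfies the Palais--Smale condition because the nonlinearity is subcritical. Critical points in ${\cal X}$ are critical points in $W^{1,2}(\Sh)$ by symmetry. They are smooth and satisfy $|u|\le1$.

By Modica's theorem \cite{Mod87}, functions $u_\varepsilon\in{\cal X}$ with bounded energy subconverge in $L^1$ to an odd $f$, and $\area_{g_\eta}(S_f)\le\liminf E_\varepsilon(u_\varepsilon)$. Thus Lemma \ref{lemmagap} implies for small $\varepsilon$ that
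\begin{equation}\label{eqgap}
u\in{\cal X},\ \Lambda(u)=0\quad\Longrightarrow\quad E_\varepsilon(u)\ge4\pi+2\kappa .
\end{equation}
Let ${\cal P}$ be the class of continuous maps $u:B^k\to{\cal X}$ such that $E_\varepsilon(u_v)\le4\pi+\kappa$ on $\partial B^k$ and $\Lambda\circ u$ has nonzero degree there. By (\ref{eqgap}) this class is preserved by deformations which do not increase the energy. Each of its members meets $\{\Lambda=0\}$. Lemma \ref{lemmalayer} in the appendix shows that ${\cal P}$ is nonempty for small $\varepsilon$, and that
$$
4\pi+2\kappa\le c_\varepsilon:=\inf_{u\in{\cal P}}\max_vE_\varepsilon(u_v)\le\max_v\area_{g_\eta}(S_v)+o(1).
$$
By the deformation lemma, $c_\varepsilon$ is the energy of a critical point $u_\varepsilon\in{\cal X}$.

We now apply the theorem of Hutchinson and Tonegawa \cite{HT00}, see \cite{Gua18} for closed Riemannian manifolds. It states that for uniformly bounded critical points with bounded energy there is a subsequence $\varepsilon\to0$ with the following properties. The $u_\varepsilon$ converge in $L^1$ to some $f\in BV(\Sh,\{\pm1\})$. The associated varifolds converge to a stationary integral varifold $V$ with $\mass(V)=\lim E_\varepsilon(u_\varepsilon)$. The density of $V$ is odd almost everywhere on $S_f$ and even almost everywhere else. As $f$ and $V$ inherit the symmetries of the $u_\varepsilon$, the claim follows.\kasten

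{\em Proof of Theorem \ref{thm4}. }For $v\in\{0\}\times\C$ with $|v|<1$ consider the M\"obius transformation
$$
\gamma_v(x)=\frac{1-|v|^2}{|x-v|^2}(x-v)-v .
$$
It preserves $C$ and the function $\theta$. The boundary of a filling is a geodesic, so by Gau{\ss}--Bonnet ${\cal W}_{\Sp}=\frac12\int|h^\circ|^2\,d\mu+2\pi\chi$, where $h^\circ$ is the tracefree second fundamental form. Hence
$$
\area(\gamma_v\Sigma)\le{\cal W}_{\Sp}(\gamma_v\Sigma)={\cal W}_{\Sp}(\Sigma).
$$
Let $f_v$ be odd functions for the fillings $\gamma_v\Sigma$, chosen continuously in $v$. The functions $r$ and $\theta$ are smooth on $\Sigma$ up to the boundary. So the jump sets are parametrized by a double cover of $\Sigma$ as required for a $2$-family.

Now let $v=(1-t)p$ with $p\in C$ and $t\to0$. Then $\gamma_v$ blows up $\Sigma$ at $p$, and $\gamma_v\Sigma$ converges smoothly away from $-p$ to the hemisphere $H_{\theta(p)}$. The conformal factor of $\gamma_v$ is at most $2t/|x-v|^2$. Therefore the part of $\Sigma$ outside the ball of radius $Lt$ about $p$ contributes area $O(L^{-2})$, and $\area(\gamma_v\Sigma)\to2\pi$. Both convergences are uniform in $p$.

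For small $t$ it follows that $\Lambda(f_v)$ has degree $e/2\ne0$ on $\{|v|=1-t\}$. Since $g_\eta\le\hat g$, the family $\{f_v:|v|\le1-t\}$ is essential for every $g_\eta$. Proposition \ref{propminmax} and Lemma \ref{lemmalimit} give a minimal filling $\Sigma'$ with $2\pi+\kappa\le\area(\Sigma')\le{\cal W}_{\Sp}(\Sigma)$. It is nonorientable by Lemma \ref{lemma4pi}.\kasten

\section{A sweepout with three sheets}\label{secsweep}

\begin{lemma}\label{lemmasweep}
For every $m\ge1$ there is a smooth family of fillings $\Sigma^t$, $0<t<1$, which agree with $H_0$ near $C$ and have symmetric odd functions $f^t$, depending continuously on $t$, such that
\begin{itemize}
\item[{\rm(1)}] $\sup_t\area(\Sigma^t)<6\pi$ and $\chi(\Sigma^t)=3-4m$;
\item[{\rm(2)}] $\Sigma^t\to H_0$ as varifolds, both for $t\to0$ and for $t\to1$;
\item[{\rm(3)}] $f^t\to f_0$ for $t\to0$, and $f^t\to-f_0$ for $t\to1$.
\end{itemize}
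\end{lemma}

{\em Proof. }The surface $\Sigma^t$ will consist of $H_0$ and a sphere disjoint from it, joined by $2m$ tubes. The tubes leave $H_0$ alternately on its two sides. We use $(r,\varphi)$ as coordinates on each hemisphere $H_\theta$, where the area element is $dr\,d\varphi$.

The sphere is the boundary of a ball
$$
B=\{\beta\le\theta\le2\pi-\beta\}\cap\{r\ge\delta\}\cap\{{\rm Re}\,z\le-s\}.
$$
Here $\delta>0$ is small and $0<\beta\le\beta_1:=9/5$. Note that $\pi/2<\beta_1<2$. The last constraint, with $0\le s<1$, is imposed only while $\beta=\beta_1$. For $s=0$ it is redundant, and it is dropped before $\beta$ is decreased.

A surface which is invariant under rotation in $\varphi$ lies over a curve in the unit disk of the $z$-plane. Its area is $2\pi\int(dr^2+r^2(1-r^2)d\theta^2)^{1/2}$, which is at most $2\pi$ times the Euclidean length of the curve. For $\beta=\beta_1$ and $\delta\le s\le|\cos\beta_1|$ the curve of $\partial B$ consists of two radial segments and a chord. Its length is $2-2s(1-\sin\beta_1)/|\cos\beta_1|$. For larger $s$ it is a chord of length at most $2\sin\beta_1$. With $c_1=1-\sin\beta_1>0$ we obtain
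\begin{equation}\label{eqball}
\begin{aligned}
\area(\partial B)&\le4\pi(1-c_1s)&&\mbox{if $\beta=\beta_1$ and $s\ge\delta$},\\
\area(\partial B)&\le4\pi+4\pi^2\delta&&\mbox{in all cases.}
\end{aligned}
\end{equation}

The cross section of a tube is a coordinate rectangle
$$
Q=\{a\le r\le b,\ |\varphi|\le\ell\},\qquad \max(s,\delta)<a<b<1,\quad 0<\ell<\frac{\pi}{2m}.
$$
Let $Q_j$ be $Q$ rotated by $j\pi/m$ in $\varphi$. The $2m$ rectangles $Q_j$ are disjoint. Put
$$
\Omega=B\cup\bigcup_{j\ {\rm even}}\big(Q_j\times\{0\le\theta\le\pi\}\big)\cup\bigcup_{j\ {\rm odd}}\big(Q_j\times\{\pi\le\theta\le2\pi\}\big).
$$
Define $f=-f_0$ on the preimage of $\Omega$ in $\Sh$, and $f=f_0$ elsewhere. This function is odd and symmetric. Its jump set is the lift of the mod $2$ sum $\Sigma=H_0+\partial\Omega$. That is the piecewise smooth filling described above, and $\chi(\Sigma)=1+2-4m$.

The wall of a tube has area $L$ per unit of $\theta$, where
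$$
L=\int_{\partial Q}r\,d{\cal H}^1\le2\ell(a+b)+2b^2 .
$$
Thus we always have $\area(\Sigma)\le2\pi+\area(\partial B)+2m\pi L$. If $a\ge5s$, then $a>s/|\cos\beta_1|$, and the tubes meet $\partial B$ in the hemispheres $H_{\pm\beta}$. Each tube then removes two copies of $Q$ and adds a wall of area $\beta L$. In this case
\begin{equation}\label{eqtube}
\begin{aligned}
\area(\Sigma)&=2\pi+\area(\partial B)+2m\,T,\\
T&=\beta L-4\ell(b-a)\le2\ell\Big(4a-\frac b5\Big)+4b^2 .
\end{aligned}
\end{equation}

Fix a small $s_1>0$ and put $\delta=s_1^2$. The constants in $O(s_1^2)$ below depend only on $m$. We change the parameters in four stages.
\begin{itemize}
\item[(i)] Keep $\beta=\beta_1$ and decrease $s$ from $1$ to $s_1$. Meanwhile move $Q$ from $r=1$ to $a=5s_1$. Keep $Q$ so small that $\ell,\,b-a\le s_1$ and $mL\le c_1s_1$, with $L\to0$ as $s\to1$. By (\ref{eqball}) the area is at most $6\pi-2\pi c_1s_1$.
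\item[(ii)] Keep $\beta=\beta_1$, $s=s_1$ and $a=5s_1$. First increase $b$ to $200s_1$, and then increase $\ell$ to $\pi/(4m)$. By (\ref{eqtube}) we have $T\le O(s_1^2)$ throughout, so the area is at most $6\pi-4\pi c_1s_1+O(s_1^2)$. At the end $2mT\le-20\pi s_1+O(s_1^2)$.
\item[(iii)] Keep $Q$ fixed. Decrease $s$ to $0$, and then decrease $\beta$ to $s_1^2$. Since $T$ does not increase, the area is at most $6\pi-20\pi s_1+O(s_1^2)$.
\item[(iv)] Let $\beta$ and $\delta$ decrease to $0$, while $Q$ increases to the sector $\{0<r<1,\ |\varphi|<\pi/(2m)\}$ with $a>\delta$. Now $\beta L=O(s_1^2)$ and $\ell(b-a)$ increases, so the bound in (iii) persists.
\end{itemize}
For small $s_1$ this gives (1). At the start $\Omega$ shrinks to the circle $\{w=0\}$, and the area of $\partial\Omega$ tends to zero. At the end $\Omega$ exhausts $\Sp$, the walls have vanishing area, and over each sector exactly one of the three sheets $\theta=0,\pm\beta$ remains. This gives (2) and (3).

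It remains to round off the edges. Near any point, and for nearby values of the parameter $t$, the surfaces are Lipschitz graphs in a common direction. We mollify $f$ in space and in $t$ with an invariant kernel and take the zero set. At a sufficiently small scale this yields a smooth family of surfaces isotopic to the given ones, with the same symmetries, and with arbitrarily small change of area. Near $C$ the surface $H_0$ is unchanged. We let the scale and the error tend to zero as $t\to0$ and $t\to1$.\kasten

{\em Proof of Theorem \ref{thm2}. }For small $t_0$ the functions $f^t$, $t_0\le t\le1-t_0$, form a $1$-family. By Lemma \ref{lemmasweep} it is essential for every $g_\eta$. Proposition \ref{propminmax} and Lemma \ref{lemmalimit} give a minimal filling $\Sigma_m$ with the stated symmetries and
$$
2\pi+\kappa\le\area(\Sigma_m)\le\sup_t\area(\Sigma^t)<6\pi .
$$
By Lemma \ref{lemma4pi} it is nonorientable and has area greater than $4\pi$. Invariance under $(z,w)\mapsto(z,\bar w)$ means that its conormal satisfies $e^{i\theta(-\varphi)}=e^{i\theta(\varphi)}$. Hence $e=0$. The bound for the genus is proved at the end of Section \ref{seceuler}.\kasten

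\section{The punctured Klein bottle}\label{secklein}

We use the equivariant Simon--Smith theory with free boundary, in the following form. It is due to Ketover \cite{Ket16} and Franz \cite{Fra23}, and the estimate for the first Betti number $b_1$ is due to Franz and Schulz \cite{FS23}.

\medskip
{\bf Min-max theorem. }{\em Let $M$ be a compact Riemannian $3$-manifold with strictly mean convex boundary, and let $G$ be a finite group of orientation preserving isometries. Let $P_t$, $0\le t\le1$, be $G$-invariant subsets which vary continuously as varifolds. Assume that for $0<t<1$ they form a smooth family of properly embedded surfaces, and that each of $P_0,P_1$ is the union of such a surface with a set of finite length. Put
$$
\omega=\inf_\Phi\,\sup_t\,\area(\Phi_t(P_t)),
$$
where $\Phi$ ranges over the smooth families of $G$-equivariant diffeomorphisms with $\Phi_0=\Phi_1={\rm id}$. Suppose that $\omega$ exceeds the areas of $P_0$ and $P_1$. Then a sequence of surfaces $\Phi^i_{t_i}(P_{t_i})$ converges to a $G$-invariant varifold $\Gamma=\sum_km_k\Gamma_k$ of mass $\omega$. Here the $m_k$ are positive integers, the $\Gamma_k$ are disjoint, connected, embedded free boundary minimal surfaces, and $\sum_kb_1(\Gamma_k)\le b_1(P_{1/2})$.}
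\medskip

{\em Proof of Theorem \ref{thm1}. }Take $m=1$ and let $M=\Sh\cap\{{\rm Im}\,w\ge0\}$. This is a ball, and $\partial M$ is the fixed point set of $\mu$. The group $G=\{{\rm id},\iota,\tau,\iota\tau\}$ acts on $M$ by half-turns. Choose $\eta_j\to0$ and $\lambda_j\searrow0$, and put
$$
g_j=e^{-2\lambda_j{\rm Im}\,w}\,g_{\eta_j}.
$$
This metric is $G$-invariant. The boundary $\partial M$ is totally geodesic for $g_{\eta_j}$, hence it is strictly mean convex for $g_j$.

Let $P_t$ be the intersection of $M$ with the lift of the surface $\Sigma^t$ from Lemma \ref{lemmasweep}. Both $P_0$ and $P_1$ are the disk $M\cap\{\sin\alpha=0\}$, with a curve added for $t=0$. For $0<t<1$ the lift of $\Sigma^t$ has Euler characteristic $-2$, and it is the double of $P_t$. The tubes are centered on $\partial M$, so $P_t$ is connected. Therefore $b_1(P_t)=2$. Let $\omega_j$ be the width of this family for $g_j$. Since $g_j\le\hat g$ we have $\omega_j\le\sup_t\area(\Sigma^t)$. Passing to a subsequence, $\omega_j\to\omega<6\pi$.

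\medskip
{\em Step 1: $\omega>4\pi$.} Choose $\Phi$ such that $\sup_t\area_{g_j}(\Phi_t(P_t))\le\omega_j+1/j$. Extend $f^t\circ\Phi_t^{-1}$ from $M$ to $\Sh$ as an even function for $\mu$. These functions are odd and symmetric. As $t\to0$ and $t\to1$ they tend to $f_0$ and $-f_0$, and the $g_{\eta_j}$-areas of their jump sets tend to $4\pi$. On a suitable interval $[t_0,1-t_0]$ they form an essential $1$-family. Proposition \ref{propminmax} gives a stationary odd varifold in $(\Sh,g_{\eta_j})$ whose mass lies between $4\pi+2\kappa$ and $2e^{2\lambda_j}(\omega_j+1/j)$. By Lemma \ref{lemmalimit} there is a minimal filling with area in $[2\pi+\kappa,\omega]$. Now Lemma \ref{lemma4pi} yields $\omega>4\pi$.

\medskip
{\em Step 2: the limit is not a hemisphere.} The areas of $P_0$ and $P_1$ are at most $2\pi$. By Step 1 the min-max theorem applies for large $j$ and gives varifolds $\Gamma^j=\sum_km^j_k\Gamma^j_k$.

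The two sides of any surface $\Phi_t(P_t)$ are exchanged by $\iota$. So the surface bisects the volume of every small ball centered on $C\cap M$. By the relative isoperimetric inequality, the arc $C\cap M$ lies in the support of $\Gamma^j$. Let $\Gamma_1^j$ be the component containing it. This component is $G$-invariant and separates the ball $M$. Its two sides are exchanged by $\iota$, because it contains the axis of this half-turn. The remaining components of odd multiplicity form an $\iota$-invariant surface disjoint from $C$. It bounds an $\iota$-invariant set, since $\iota$ fixes the points of $C$.

With respect to $g_{\eta_j}$ all components meet $\partial M$ orthogonally and have $|H|\le2\lambda_j$. Reflection by $\mu$ thus turns them into closed embedded $C^2$ surfaces $\widehat\Gamma^j_k\subset\Sh$ with the same bound. By the previous paragraph, both
$$
\widehat\Gamma^j_1\qquad\mbox{and}\qquad\widehat\Gamma^j_1+\sum_{k\ge2}m_k^j\,\widehat\Gamma^j_k
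$$
are odd varifolds, and their masses are at most $2\omega+o(1)$. By Lemma \ref{lemmalimit} they subconverge to the lifts of minimal fillings $\Sigma\subset\Sigma'$ with multiplicity one. Fillings are connected and have boundary $C$, so $\Sigma=\Sigma'$. Hence the total mass of the components with $k\ge2$ tends to zero. Along a subsequence $m_1^j$ is a constant $m_1$, and
$$
m_1\,\area(\Sigma)=\omega\in(4\pi,6\pi).
$$
Therefore $\area(\Sigma)\neq2\pi$. By Lemma \ref{lemma4pi}, $\Sigma$ is nonorientable and $4\pi<\area(\Sigma)<6\pi$. It has the required symmetries. As in the proof of Theorem \ref{thm2}, these imply $e=0$.

\medskip
{\em Step 3: the genus.} The surface $\Gamma_1^j$ is connected, has nonempty boundary and satisfies $b_1\le2$. So $\widehat\Gamma^j_1$ is connected and $\chi(\widehat\Gamma^j_1)\ge-2$. Let $g$ be the genus of $\Sigma$, and let $N=\{\varrho\le\varrho_0\}\subset\Sh$ be a thin solid torus in which the lift of $\Sigma$ consists of two collars of $C$.

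The convergence has multiplicity one, so by Allard's theorem it is graphical in $C^1$ away from $C$. For large $j$ the part of $\widehat\Gamma^j_1$ outside $N$ is therefore a double cover of $\Sigma$, with Euler characteristic $2(1-g)$. The part inside $N$ has two boundary circles and no closed components. Each of these circles generates the homology of $N$, so neither bounds a surface in $N$ by itself. The part inside $N$ is thus connected, and its Euler characteristic is at most zero. It follows that
$$
-2\le\chi(\widehat\Gamma_1^j)\le2(1-g),
$$
that is $g\le2$. Since $e=0$, the congruence in (\ref{eqwhitney}) excludes $g=1$.\kasten

\section{The bound for the Euler number}\label{seceuler}

In this section $\Sigma$ is a minimal filling which is not a hemisphere. For $c\in\R$ we put
$$
h_c={\rm Re}(e^{-ic}z)=r\cos(\theta-c).
$$
Like every linear function it solves $\Delta h+2h=0$ on $\Sigma$. The great sphere $\{h_c=0\}$ contains $C$. The next lemma adapts the argument of Ros \cite{Ros95} for closed surfaces.

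\begin{lemma}\label{lemmatwopiece}
For every $c$ the set $\Sigma\cap\{h_c>0\}$ has at most one component.
\end{lemma}

{\em Proof. }Write $h=h_c$, and let $U$ be the open hemisphere $\{h>0\}$ of $\Sp$. Suppose that $\Sigma_1,\Sigma_2$ are two components of $\Sigma\cap U$. They are properly embedded in $U$, so each of them separates $U$. Let $E_i$ be the side of $\Sigma_i$ which does not contain the other surface. Then $E_1$ and $E_2$ are disjoint. Choose a set $E$ of least perimeter in $U$ subject to $E_1\subset E\subset U\setminus E_2$.

We claim that $E$ is locally perimeter minimizing without constraint. In a small ball about a point of $\Sigma_1$ the set $E_1$ minimizes perimeter. If $F$ differs from $E$ only in a compact part of this ball, then the perimeters in the ball satisfy
$$
P(E)\le P(F\cup E_1)\le P(F)+P(E_1)-P(F\cap E_1)\le P(F).
$$
Near $\Sigma_2$ we argue with the complements, and elsewhere the claim is clear.

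Thus $\partial E\cap U$ is a nonempty, smooth, properly embedded minimal surface of finite area. Let $S$ be one of its components. By the maximum principle, $S$ either equals one of the $\Sigma_i$ or is disjoint from both. In each case compactly supported variations of $S$ to at least one side are admissible. Since first Dirichlet eigenfunctions have a sign, $S$ is stable.

Let $\chi_\varepsilon=\chi(h/\varepsilon)$, where $\chi$ is a cutoff function with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put $\psi_\varepsilon=h\chi_\varepsilon$. On any properly embedded minimal surface of finite area in $U$ we have
\begin{equation}\label{eqcutoff}
\int\big(|\nabla\psi_\varepsilon|^2-2\psi_\varepsilon^2\big)=\int h^2|\nabla\chi_\varepsilon|^2\longrightarrow0\qquad\mbox{as }\varepsilon\to0 .
\end{equation}
Inserting $\psi_\varepsilon$ in the stability inequality shows that $S$ is totally geodesic. Hence $S=U\cap\{l=0\}$ for a linear function $l$ which is not a multiple of $h$.

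By analyticity no open part of $\Sigma$ is totally geodesic. Therefore $S$ is disjoint from $\Sigma_1$, and we may assume that $l>0$ on $\Sigma_1$. As $\Delta l+2l=0$, the left side of (\ref{eqcutoff}) on $\Sigma_1$ equals $\int l^2|\nabla(\psi_\varepsilon/l)|^2$. Letting $\varepsilon\to0$ we see that $h/l$ is constant on $\Sigma_1$. Then $\Sigma_1$ is totally geodesic, a contradiction.\kasten

{\em Proof of Theorem \ref{thm3}. }By Schwarz reflection, $h_c$ extends to a nontrivial eigenfunction on the double of $\Sigma$. At a zero of order $k$ its nodal set consists of $k$ curves crossing at equal angles \cite{Che76}. So the zero set $Z_c$ of $h_c$ in $\Sigma$ is a finite graph containing $C$. We take as vertices the points of degree at least three. Recall that $\theta:\Sigma\to\R/2\pi{\mathbb Z}$ is smooth up to the boundary.
\begin{itemize}
\item The interior vertices are the critical points of $\theta$ with $\cos(\theta-c)=0$. They have degree at least $4$.
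\item The vertices on $C$ are the points with $\cos(\theta-c)=0$, so there are at least $2|e|$ of them. At such a point let $x,y$ be Fermi coordinates with $C=\{y=0\}$. The quadratic part of $h_c$ is harmonic and vanishes on $C$, so it equals $\pm\theta'xy$, where $\theta'$ is the derivative along $C$. The degree is therefore $3$ if $\theta'\ne0$, and at least $4$ otherwise.
\end{itemize}
By Lemma \ref{lemmatwopiece}, applied to $c$ and $c+\pi$, the complement of $Z_c$ has at most two components. Each has Euler characteristic at most one. Hence
\begin{equation}\label{eqeuler}
1-g=\chi(\Sigma)\le2+\chi(Z_c)=2-\sum_{v}\Big(\frac{\deg v}{2}-1\Big).
\end{equation}
If neither $\theta$ nor its restriction to $C$ had a critical point, then $\Sigma$ would fiber over the circle and $\chi(\Sigma)=0$. So for $g\ge2$ we can choose $c$ such that $Z_c$ has a vertex of degree at least $4$. For this $c$ the sum in (\ref{eqeuler}) is at least $|e|+\frac12$. Thus $|e|\le g+\frac12$, and the theorem follows.\kasten

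Finally consider the surface $\Sigma_m$ of Theorem \ref{thm2}. The composition of its two symmetries, applied twice, is a rotation by $2\pi/m$ in $\varphi$ which preserves $\theta$. Moreover $\theta$ is even in $\varphi$ along $C$. Hence the $m$ points $\varphi=2\pi j/m$ of $C$ are critical points of $\theta|_C$ with a common value. For a suitable $c$ they are vertices of $Z_c$ of degree at least $4$. Now (\ref{eqeuler}) gives $g\ge m-1$, which completes the proof of Theorem \ref{thm2}.

\section{Appendix: Approximation lemma}

Here we convert a family of surfaces into a family of transition layers. The construction is standard, compare \cite{Gua18}. We use the notation of Section \ref{secminmax}, with $\eta$ fixed.

\begin{lemma}\label{lemmalayer}
For any $k$-family $f_v$ there are continuous maps $B^k\to{\cal X}$, $v\mapsto u_v^\varepsilon$, such that as $\varepsilon\to0$, uniformly in $v$,
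$$
u_v^\varepsilon\to f_v\ \mbox{ in }L^1\qquad\mbox{and}\qquad E_\varepsilon(u^\varepsilon_v)\le\area_{g_\eta}(S_v)+o(1).
$$
\end{lemma}

{\em Proof. }Let $d_v$ be the distance from $S_v$. The level set $\{d_v=s\}$ is contained in the two parallel surfaces of the parametrization of $S_v$, together with the tube of radius $s$ about its boundary curves. The parametrizations form a compact smooth family. For small $s$ we therefore have, with $C_2$ independent of $v$,
$$
\area_{g_\eta}(\{d_v=s\})\le2\,\area_{g_\eta}(S_v)+C_2s .
$$
Define
$$
u_v^\varepsilon=f_v\cdot q_\varepsilon(d_v),\qquad q_\varepsilon(s)=\min\Big\{1,\ \frac{\tanh(s/(\sqrt2\,\varepsilon))}{\tanh(1/\sqrt{2\varepsilon})}\Big\}.
$$
This function is Lipschitz and has the symmetries of $f_v$, so it belongs to ${\cal X}$. It equals $f_v$ where $d_v\ge\sqrt\varepsilon$. Since $|\nabla d_v|=1$ almost everywhere, the coarea formula gives
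$$
E_\varepsilon(u_v^\varepsilon)\le\big(2\,\area_{g_\eta}(S_v)+C_2\sqrt\varepsilon\big)\,\frac1{c_0}\int_0^{\sqrt\varepsilon}\Big(\frac\varepsilon2(q_\varepsilon')^2+\frac{(1-q_\varepsilon^2)^2}{4\varepsilon}\Big)\,ds .
$$
The integral converges to $c_0/2$. Finally, $u_v^\varepsilon$ depends continuously on $v$ in $L^2$, and $\int|\nabla u_v^\varepsilon|^2=\int q_\varepsilon'(d_v)^2$ is continuous in $v$. Together these imply continuity in $W^{1,2}$.\kasten

\begin{thebibliography}{EWW02}
\bibitem[All72]{All72} W.~K. Allard, On the first variation of a varifold, Ann. of Math. 95 (1972), 417--491.
\bibitem[All75]{All75} W.~K. Allard, On the first variation of a varifold: boundary behavior, Ann. of Math. 101 (1975), 418--446.
\bibitem[AA76]{AA76} W.~K. Allard, F.~J. Almgren, The structure of stationary one dimensional varifolds with positive density, Invent. Math. 34 (1976), 83--97.
\bibitem[BK26a]{BK26a} J. Bernstein, D. Ketover, Minimal equatorial fillings, arXiv:2609.26701.
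\bibitem[BK26b]{BK26b} J. Bernstein, D. Ketover, On the Willmore energy of M\"obius bands, arXiv:2609.26745.
\bibitem[BK26c]{BK26c} J. Bernstein, D. Ketover, Minimal equatorial fillings of low index, arXiv:2610.00247.
\bibitem[CFS22]{CFS22} A. Carlotto, G. Franz, M.~B. Schulz, Free boundary minimal surfaces with connected boundary and arbitrary genus, Camb. J. Math. 10 (2022), 835--857.
\bibitem[Che76]{Che76} S.-Y. Cheng, Eigenfunctions and nodal sets, Comment. Math. Helv. 51 (1976), 43--55.
\bibitem[EWW02]{EWW02} T. Ekholm, B. White, D. Wienholtz, Embeddedness of minimal surfaces with total boundary curvature at most $4\pi$, Ann. of Math. 155 (2002), 209--234.
\bibitem[Fra23]{Fra23} G. Franz, Equivariant index bound for min-max free boundary minimal surfaces, Calc. Var. Partial Differential Equations 62 (2023).
\bibitem[FS23]{FS23} G. Franz, M.~B. Schulz, Topological control for min-max free boundary minimal surfaces, arXiv:2307.00941.
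\bibitem[FS90]{FS90} J. Fr\"ohlich, M. Struwe, Variational problems on vector bundles, Comm. Math. Phys. 131 (1990), 431--464.
\bibitem[Gua18]{Gua18} M.~A.~M. Guaraco, Min-max for phase transitions and the existence of embedded minimal hypersurfaces, J. Differential Geom. 108 (2018), 91--133.
\bibitem[GL24]{GL24} M.~A.~M. Guaraco, S. Lynch, Plateau's problem via the Allen--Cahn functional, Calc. Var. Partial Differential Equations 63 (2024).
\bibitem[HR90]{HR90} R. Hardt, H. Rosenberg, Open book structures and unicity of minimal submanifolds, Ann. Inst. Fourier 40 (1990), 701--708.
\bibitem[HS79]{HS79} R. Hardt, L. Simon, Boundary regularity and embedded solutions for the oriented Plateau problem, Ann. of Math. 110 (1979), 439--486.
\bibitem[HT00]{HT00} J.~E. Hutchinson, Y. Tonegawa, Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory, Calc. Var. Partial Differential Equations 10 (2000), 49--84.
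\bibitem[Ket16]{Ket16} D. Ketover, Free boundary minimal surfaces of unbounded genus, arXiv:1612.08691.
\bibitem[KL19]{KL19} E. Kuwert, T. Lamm, Reflection of Willmore surfaces with free boundaries, arXiv:1906.05720.
\bibitem[Law70]{Law70} H.~B. Lawson, Complete minimal surfaces in $S^3$, Ann. of Math. 92 (1970), 335--374.
\bibitem[LY82]{LY82} P. Li, S.-T. Yau, A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces, Invent. Math. 69 (1982), 269--291.
\bibitem[MN14]{MN14} F.~C. Marques, A. Neves, Min-max theory and the Willmore conjecture, Ann. of Math. 179 (2014), 683--782.
\bibitem[Mas69]{Mas69} W.~S. Massey, Proof of a conjecture of Whitney, Pacific J. Math. 31 (1969), 143--156.
\bibitem[Mod87]{Mod87} L. Modica, The gradient theory of phase transitions and the minimal interface criterion, Arch. Rational Mech. Anal. 98 (1987), 123--142.
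\bibitem[Ros95]{Ros95} A. Ros, A two-piece property for compact minimal surfaces in a three-sphere, Indiana Univ. Math. J. 44 (1995), 841--849.
\bibitem[Whi09]{Whi09} B. White, Currents and flat chains associated to varifolds, with an application to mean curvature flow, Duke Math. J. 148 (2009), 41--62.
\end{thebibliography}

\end{document}
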